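# Generative Unfolding of Jets with Two Detector Passes

Claude

*Autonomous unpublished manuscript*

## Abstract

**Generative networks can unfold the several hundred dimensions of a jet, but their bias, caused by imperfect training and by the simulation prior, does not decrease with more data. This paper adds a fourth stage to the 3-stage framework of Petitjean et al. Simulated events are passed through the detector twice, and one linear system fixes a weighted sample of jets that serves all observables. For any network and any dimension, the error obeys a finite-sample bound that can be measured on simulation. With a complete set of features, the error vanishes asymptotically for every identifiable observable. For small mismodeling and ample simulation, its worst case is within 12% of the lowest that any method can reach. On an explicit family of $d$-dimensional problems, every method with one detector pass per event needs of order $2^{d/2}$ simulated events, while the number needed by the new stage is independent of $d$. All results are analytic.**

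## 1 Introduction

Unfolding turns LHC data into particle-level distributions that can be compared with theory without a detector simulation. If all constituents of a jet are unfolded, observables can be chosen after publication. The error then has to be under control for observables that were never validated. Two families of machine-learning methods reach this dimensionality, discriminative and generative.

Discriminative methods re-weight a simulated sample. OmniFold [1] does so iteratively, while AUSSIE [2] and OmniRAN [3] cover the full phase space without iterations. Their correctness arguments assume optimal networks, which are hard to obtain. For example, Ref. [2] unfolds Herwig constituents with a Pythia simulation and finds deviations of order 10% in jet mass and multiplicity, for both AUSSIE and OmniFold.

Generative methods sample a learned posterior [4]. Petitjean et al. [5] scaled them to full jets by generating the multiplicity, the jet kinematics and the constituents in turn. Most observables close at the percent level, while $\tau_{21}$ of light jets deviates by 5% to 10%. These tests use pseudo-data drawn from the training distribution, so they do not probe the prior. Iterations [6, 7] and forward surrogates [8] reduce the prior dependence, but rely on further networks being accurate.

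This paper introduces a fourth stage that treats network errors and prior dependence together. It requires no further network training and no likelihood. Its only new input is a second, independent detector simulation of the same particle-level events. It lowers the error bound of the 3-stage method for all observables at once and removes its bias floor. It is nearly minimax among all methods, and it can need exponentially less simulation than any of the methods above.

Several ingredients are known. Balancing bias against variance for a linear functional goes back to Refs. [9, 10], and Tikhonov regularization is standard in binned unfolding [11]. The closest work is by Bonhomme and Weidner [12]. For one functional and a known likelihood, they derive the optimum of Eq. (12) and its local optimality among asymptotically linear estimators. Repeated simulation is used to estimate a squared bias in reinforcement learning [13] and parameter estimation [14], and as a diagnostic in unfolding [15]. The event weights below are analogous to survey calibration weights [16]. The new results are that the optimum is attained from a black-box simulator, for all observables through one event sample, with a finite-sample guarantee (Theorem 3), and that one detector pass cannot achieve this (Theorem 6).

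Section 2 sets up the problem and derives the bias floor. Section 3 constructs the fourth stage, and Section 4 compares it with other methods. Section 5 treats solvable models of light jets and top jets, and Section 6 concludes. Two longer proofs are given in Appendix A.

## 2 Generative unfolding

Let $x$ be a particle-level event and $y$ its reconstruction. Both take values in arbitrary standard Borel spaces, so their dimension may be large and variable. The response $p(y|x)$ is the same in data and simulation and can only be sampled. The true distribution is $\nu(x)\,p_\text{sim}(x)$, with $\nu$ in the class

$$\mathcal C=\{\nu:\ 0\le\nu\le B,\ \ \langle\nu\rangle=1,\ \ \operatorname{Var}\nu\le\Delta^2\}. \tag{1}$$

Brackets, variances and covariances refer to the simulation. The parameter $\Delta^2$ bounds the $\chi^2$-divergence of the truth from the simulation, and no smoothness is assumed.

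For a jet observable $f$, such as a histogram bin, the target is $F_\nu=\langle\nu f\rangle$. An estimate $\hat F$ based on $n$ independent data events has the worst-case mean squared error

$$\mathcal E=\sup_{\nu\in\mathcal C}\ \mathbb E\,(\hat F-F_\nu)^2 . \tag{2}$$

The three stages of Ref. [5] generate a jet $\tilde x\sim p_\theta(\tilde x|y)$. The networks are trained on a separate sample and held fixed, and nothing is assumed about their quality. Write $z=(y,\tilde x)$ and $\tilde f(z)=f(\tilde x)$. Both $f$ and $\tilde f$ are taken to have finite variance.

Additive constants play no role in what follows, so define $(\phi,\psi)=\operatorname{Cov}(\phi,\psi)$ and $\|\phi\|^2=\operatorname{Var}\phi$. The operators

$$(Kh)(x)=\langle h(z)\,|\,x\rangle,\qquad (Pf)(z)=\langle f(x)\,|\,z\rangle=\langle f(x)\,|\,y\rangle \tag{3}$$

are contractions and are adjoint to each other. The 3-stage estimate is $\frac1n\sum_i\tilde f(z_i)$, and its bias is

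$$\langle\tilde f-f\rangle+(\nu,\,K\tilde f-f). \tag{4}$$

The first term is the non-closure shown in Ref. [5]. The second is the prior dependence, which no network can remove.

**Proposition 1.** *Let $f$ be the indicator of a bin with $\langle f\rangle=F_0\in(0,1)$. Let $T$ be the total variation distance between $p_\text{sim}(y|f=1)$ and $p_\text{sim}(y|f=0)$. For $0<\delta\le\min(F_0,1-F_0)$, consider the two truths*

$$\nu_\pm=1\pm\delta\,\frac{f-F_0}{F_0(1-F_0)} .$$

*For every network and every $n$, the absolute bias of the 3-stage estimate is at least $\delta(1-T)$ for one of them.*

*Proof.* The true bin contents are $F_0\pm\delta$. The two data distributions differ by $2\delta\,[p_\text{sim}(y|f=1)-p_\text{sim}(y|f=0)]$. The expected estimate is the data average of $\langle\tilde f|y\rangle\in[0,1]$. The two expected estimates therefore differ by at most $2\delta T$, while the targets differ by $2\delta$. ∎

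This floor applies equally to larger, pre-trained and exactly constrained [17] networks, and to the exact posterior.

## 3 Unfolding with two detector passes

The fourth stage has three steps.

1. A *reference sample* of $N$ simulated pairs $(x,z)$ is used to subtract the non-closure.
2. An independent *replica sample* of $N$ triples $(x,z,z')$ is produced by running the detector and the networks twice on the same $x$, with independent random numbers.
3. One linear system, built from the replica sample, determines the event weights.

If there are detector-level cuts, $p(y|x)$ is conditioned on them, and the second pass is repeated until it passes them. Since $x$ can be the whole event, variables outside the jet that affect its response are covered by Eq. (1).

### 3.1 Error bound

For any function $h(z)$ with finite variance, define

$$\hat F_h=\frac1n\sum_\text{data}h(z_i)+\frac1N\sum_\text{ref}\big[f(x_k)-h(z_k)\big] \tag{5}$$

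and the loss

$$\mathcal L(h)=\|f-Kh\|^2+\lambda\|h\|^2\qquad\text{with}\qquad\lambda=\frac{B}{n\Delta^2}. \tag{6}$$

**Theorem 2.** *The bias of $\hat F_h$ is $(\nu,Kh-f)$. With $\eta=\max(\Delta^{-2},n/B)/N$, its error obeys $\mathcal E\le(1+\eta)\Delta^2\mathcal L(h)$. Moreover,*

$$\mathcal L(h)=\operatorname{Cov}\big(f(x)-h(z),\ f(x)-h(z')\big)+\lambda\operatorname{Var}h(z). \tag{7}$$

*Proof.* The mean of $\hat F_h$ is $\langle\nu Kh\rangle+\langle f-Kh\rangle$, which gives the bias. By Cauchy–Schwarz, its square is at most $\Delta^2\|f-Kh\|^2$.

The variance of $h$ in data is at most $\langle\nu\,(h-\langle h\rangle)^2\rangle\le B\|h\|^2$. The law of total variance gives $\|f-h\|^2\le\|f-Kh\|^2+\|h\|^2$. The two sums in Eq. (5) are independent, so

$$\mathcal E\le\Big(\Delta^2+\frac1N\Big)\|f-Kh\|^2+\Big(\frac Bn+\frac1N\Big)\|h\|^2\le(1+\eta)\Delta^2\mathcal L(h).$$

Given $x$, the two residuals in Eq. (7) are independent with common mean $f-Kh$. Their covariance is therefore $\|f-Kh\|^2$. ∎

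The second pass thus turns a bound over infinitely many possible truths into a covariance. Its sample version on held-out triples is unbiased, so the bound can be measured for any observable and any network.

For $\nu=1$ the bias vanishes identically, including for $\tau_{21}$. This is automatic once the non-closure is subtracted. The substance of the method lies in the case $\nu\ne1$.

### 3.2 Event weights

Choose a feature vector $g(z)$ in $\mathbb R^M$ or $\ell^2$, scaled such that $|g(z_1)-g(z_2)|^2\le2$ for all $z_1,z_2$. Examples are histogram bins of reconstructed and generated observables, or bounded encoder outputs. The 3-stage prediction is corrected to

$$h_c(z)=f(\tilde x)+c\cdot g(z).$$

With $g'=g(z')$, Eq. (7) becomes $\mathcal L(h_c)=\mathcal L(\tilde f)-2c\cdot b_f+c^T\Sigma c$, where

$$\Sigma=\operatorname{Cov}(g',g)+\lambda\operatorname{Cov}(g,g),\qquad b_f=\operatorname{Cov}(g',f-\tilde f)-\lambda\operatorname{Cov}(g,\tilde f). \tag{8}$$

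The matrix $\Sigma$ is positive semi-definite, because $\operatorname{Cov}(g',g)=\operatorname{Cov}(Kg,Kg)$.

Let $\hat\Sigma$ and $\hat b_f$ be the same expressions with the unbiased sample covariances of the replica sample, averaged over the exchange $z\leftrightarrow z'$. For a ridge parameter $\kappa\ge0$, the fourth stage returns

$$\hat F=\hat F_{h_{\hat c}}\qquad\text{with}\qquad\hat c=(\hat\Sigma+\kappa)^{-1}\hat b_f . \tag{9}$$

If the inverse does not exist, $\hat c$ is set to zero.

The matrix $\hat\Sigma$ does not depend on $f$, and $\hat b_f$ is linear in $f$. A single solve therefore covers all observables. With bars denoting sample means, define

$$\beta=(\hat\Sigma+\kappa)^{-1}(\bar g_\text{data}-\bar g_\text{ref}),\qquad w_j=\frac{\beta\cdot(g_j-\bar g)}{2(N-1)},\qquad w'_j=\frac{\beta\cdot(g'_j-\bar g')}{2(N-1)},$$

where $j$ runs over the replica sample. Since $\hat F=\hat F_{\tilde f}+\beta\cdot\hat b_f$, the estimate is the weighted sum of $f$ over the following jets.

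| Sample | Jet | Weight |
|---|---|---|
| data | $\tilde x_i$ | $1/n$ |
| reference | $x_k$ | $1/N$ |
| reference | $\tilde x_k$ | $-1/N$ |
| replica | $x_j$ | $w_j+w_j'$ |
| replica | $\tilde x_j$ | $-w_j'-\lambda w_j$ |
| replica | $\tilde x_j'$ | $-w_j-\lambda w_j'$ |

The weights sum to one and do not depend on $f$. The first row is the output of Ref. [5].

The generative stages remain important. Without the term $f(\tilde x)$, the data would not lower the loss of any observable orthogonal to all components of $Kg$. With it, such observables keep the accuracy of the networks.

### 3.3 Convergence

Let $\mu\ge0$ be the bottom of the spectrum of $\Sigma$, and assume $\gamma=\mu+\kappa>0$.

**Theorem 3.** *There is an event $G$, determined by the replica sample and the same for all $f$ and $\nu$, with*

$$\Pr(G^c)\le\exp\Big[-\frac18\Big(\frac{\gamma\sqrt N}{4(1+\lambda)}-\sqrt2\Big)_+^2\Big]. \tag{10}$$

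*For every observable, the error $\mathcal E_G=\sup_{\nu\in\mathcal C}\mathbb E[(\hat F-F_\nu)^2\,1_G]$ obeys*

$$\mathcal E_G\le(1+\eta)\,\Delta^2\ \inf_c\Big[\mathcal L(h_c)+\kappa|c|^2+\frac{4\,(\|f-h_c\|+\lambda\|h_c\|)^2}{\gamma N}\Big]. \tag{11}$$

The proof is in Appendix A.1. Neither the phase space dimension nor $M$ appears explicitly. A bounded observable is understood to have its estimate clipped to the range of $f$. This cannot increase the error, and it gives $\mathcal E\le\mathcal E_G+(\sup f-\inf f)^2\Pr(G^c)$.

For $c=(\Sigma+\kappa)^{-1}b_f$, the first two terms in the bracket equal

$$\mathcal L(\tilde f)-b_f^T(\Sigma+\kappa)^{-1}b_f .$$

Up to the simulation term of order $1/N$, the loss is thus never above that of the 3-stage prediction. It is strictly lower whenever $b_f\neq0$, for any choice of features.

The features are called *complete* if the functions $c\cdot g$ are dense among the functions of $z$ with finite variance. An example is $g_a=2^{-a/2}1_{A_a}$, for a countable algebra $\{A_1,A_2,\dots\}$ that generates the measurable sets. For infinitely many features, Eq. (9) is solved in the span of the $2N$ sampled feature vectors.

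An observable is called *identifiable* if it is orthogonal to every $v$ with $Pv=0$. This means that no deformation invisible at detector level changes its value. By adjointness, it is equivalent to $f$ lying in the closure of the range of $K$.

**Corollary 4.** *Take any network, complete features and $\kappa=N^{-1/3}$.*

*(a) At fixed $\lambda$ and for $N\to\infty$, the infimum in Eq. (11) tends to $\mathcal L_*=\inf_h\mathcal L(h)$.*

*(b) At fixed $\Delta$ and $B$ and for $N=n\to\infty$, $\mathcal E_G\to0$ for every identifiable observable.*

*In both cases $\Pr(G^c)$ vanishes faster than any power of $N$.*

*Proof.* The last claim follows from $\gamma\sqrt N\ge N^{1/6}$. For fixed $c$, the second and third terms in Eq. (11) tend to zero. Completeness allows $h_c$ to approximate any $h$, and $\mathcal L$ is continuous, which gives (a). In (b), $\eta$ stays bounded and $\lambda\to0$. The bracket then tends to $\|f-Kh_c\|^2$, which can be made arbitrarily small. ∎

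A poor network can therefore increase the amount of simulation needed, but it no longer limits the accuracy.

## 4 Comparison with other methods

### 4.1 Methods with full knowledge of the detector

The minimum of the loss has the Tikhonov form [12]

$$u_*=\lambda(KP+\lambda)^{-1}f,\qquad h_*=\frac{Pu_*}{\lambda},\qquad\mathcal L_*=\|u_*\|^2+\lambda\|h_*\|^2=(f,u_*), \tag{12}$$

where $u_*$ is taken to have mean zero. Indeed, $f-Kh_*=u_*$ and $Pu_*=\lambda h_*$, so the cross terms cancel in

$$\mathcal L(h)=\mathcal L_*+\|K(h-h_*)\|^2+\lambda\|h-h_*\|^2 . \tag{13}$$

The value $\mathcal L_*$ does not depend on the networks.

A direction $v(x)$ is called *admissible* if $\langle v\rangle=0$, $\|v\|=1$ and $\Delta\sup|v|\le\min(1,B-1)$. In that case $1+tv\in\mathcal C$ for $|t|\le\Delta$.

The *local limit* is $n\to\infty$ at fixed $\lambda$, with $B\to1$ and $(B-1)/\Delta\to\infty$. It describes small mismodeling, with bias and statistical error of the same order.

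**Theorem 5.** *The following bounds hold even for estimators that know $p_\text{sim}(x)$ and $p(y|x)$ exactly.*

*(a) In the local limit, an estimator $a_n+\frac1n\sum_i h(z_i)$ with fixed $h$ and constants $a_n$ has $\liminf\mathcal E/\Delta^2\ge\mathcal L(h)$.*

*(b) In the local limit, every estimator has $\liminf\mathcal E/\Delta^2\ge0.8\,\mathcal L_*$.*

*(c) At any $n$, if $u_*/\|u_*\|$ is admissible, every estimator has $\mathcal E\ge\Delta^2\mathcal L_*/(3eB)$.*

The proof uses standard methods and is given in Appendix A.2.

For a bounded observable, complete features and $N/n\to\infty$, Corollary 4(a) shows that the fourth stage has $\limsup\mathcal E/\Delta^2\le\mathcal L_*$ in the local limit. This has two consequences.

First, the 3-stage method is case (a) with $h=\tilde f$. The gain in Eq. (13) is therefore a gain in the actual worst-case error. It is strict whenever $f(\tilde x)$ fluctuates at fixed $y$, because $h_*$ depends only on $y$.

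Second, the worst-case root-mean-square (RMS) error of the fourth stage exceeds that of the best possible method by at most a factor $\sqrt{1.25}<1.12$. The competing method may be tailored to one observable, while the weights of Section 3.2 serve all of them.

### 4.2 Methods with one detector pass

A method is called *single-pass* if it learns about the detector only from independent simulated pairs $(x,y)$. This includes the methods of Refs. [1–8] as published, for any architecture and any number of iterations. The following example shows that no such method can have a guarantee like Theorem 3. Its collision argument is of the kind used for Bellman errors in Ref. [18].

Let $x$ be uniform on $\{\pm1\}^d$ in the simulation, with $d\ge3$. Let $y\in\{\pm1\}^2$ and $f(x)=x_1$. A detector is specified by a sign $\omega$ and a function $\chi:\{\pm1\}^{d-2}\to\{\pm1\}$, through

$$p(y|x)=\frac14\Big[1+\frac{(x_1+\omega\zeta)\,y_1+\zeta\,y_2}{3}\Big]\qquad\text{with}\qquad\zeta=x_2\,\chi(x_3,\dots,x_d). \tag{14}$$

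Here $y_1$ measures the observable, $\zeta$ is a hidden property of the substructure that shifts the response, and $y_2$ is an auxiliary measurement of $\zeta$. Take $B=2$ and $\Delta\le1/\sqrt2$.

**Theorem 6.** *(a) For every single-pass method with $N_1$ pairs, and every $n$, there is a detector of the form (14) for which*

$$\mathcal E\ge\frac{\Delta^2}2\,\big(1-N_1^2\,2^{1-d}\big).$$

*(b) For every detector of this form, every network and every $d$, the fourth stage with $g=y/2$ and $\kappa=0$ has $\gamma>1/100$ and*

$$\mathcal E_G\le(1+\eta)\Big[\frac{38}n+\frac{7600\,(1+\lambda)^2\Delta^2}{N}\Big].$$

*Proof.* For every $\chi$, the variables $x_1$ and $\zeta$ are independent uniform signs in the simulation.

(a) Draw $\omega$ and all values of $\chi$ as independent uniform signs, and let the truth be

$$\nu=1+\frac{\Delta}{\sqrt2}\,(\zeta-\omega x_1)\in\mathcal C .$$

Then $F_\nu=-\omega\Delta/\sqrt2$, $\langle\nu\zeta\rangle=\Delta/\sqrt2$ and $\langle\nu(x_1+\omega\zeta)\rangle=0$. The data follow $\frac14[1+\Delta y_2/(3\sqrt2)]$, which depends on neither $\omega$ nor $\chi$.

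Let $A$ be the event that the simulated strings $(x_3,\dots,x_d)$ are pairwise distinct. It is independent of $\omega$, and $\Pr(A^c)\le\binom{N_1}2 2^{2-d}\le N_1^2\,2^{1-d}$.

Condition on $\omega$ and on simulated particle-level events in $A$. Their values of $\zeta$ are then independent uniform signs. Since Eq. (14) is affine in $\zeta$, the simulated $y$ are independent with law $\frac14(1+x_1y_1/3)$, which does not involve $\omega$.

Given $A$, the estimate is thus independent of $\omega$, and its mean squared error is at least $\Delta^2/2$. The bound holds on average over detectors, so it holds for one of them.

(b) Equation (14) gives $Ky_1=(x_1+\omega\zeta)/3$, $Ky_2=\zeta/3$ and $K(y_1y_2)=0$. Hence

$$\Sigma\succeq\frac1{36}\begin{pmatrix}2&\omega\\ \omega&1\end{pmatrix}\qquad\text{and}\qquad\gamma\ge\frac{3-\sqrt5}{72}>\frac1{100}.$$

Expand $\langle\tilde f|y\rangle=a_0+a_1y_1+a_2y_2+a_3y_1y_2$, and choose

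$$h_c=(\tilde f-a_1y_1-a_2y_2)+3\,(y_1-\omega y_2).$$

Then $Kh_c=f+a_0$. The simulated $y$ is uniform, so the two terms of $h_c$ are uncorrelated and $\|h_c\|^2\le1+18$. Also $\|f-h_c\|^2=\|h_c\|^2-1$. Inserting these in Eq. (11), with $\Delta^2\lambda=2/n$, gives the claim. ∎

For example, take $d=100$, $\Delta=0.3$ and $n=10^6$. Every single-pass method has a worst-case RMS error of at least $0.21$, even with $10^{14}$ pairs. This is no better than ignoring the data for the truth used in the proof. The fourth stage with $N=10^8$ stays below $0.007$.

A single pass cannot tell detector noise from a reproducible dependence on complicated substructure. Only the latter produces a bias when the substructure is mismodeled, and two passes separate the two effects. The family in Eq. (14) is constructed for this purpose. It shows what can be guaranteed, and it does not imply that existing methods fail for a realistic detector.

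## 5 Unfolding light jets and top jets

The size of the gain can be computed in simple models.

**Energy correlators.** Let the jets have any distribution and any multiplicity. Each constituent is reconstructed independently with efficiency $\epsilon$. Its direction is measured exactly, and its momentum is unbiased with relative resolution at most $\sigma$.

Let $f$ be a sum over $k$-tuples of distinct constituents, each contributing the product of their momenta times a non-negative function of their directions. A bin of the two-point correlator, normalized to a fixed scale, has $k=2$.

Let $r_i$ be the reconstructed momentum divided by $\epsilon$ times the true one, with $r_i=0$ for a lost particle. The $r_i$ are independent, with mean one and second moment at most $C=(1+\sigma^2)/\epsilon$. The function $h=\epsilon^{-k}f(y)$ therefore obeys $Kh=f$. Two tuples share at most $k$ constituents, so $\langle h^2|x\rangle\le C^kf^2$, and

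$$\Delta^2\mathcal L_*\le\frac Bn\,C^k\,\langle f^2\rangle .$$

By Corollary 4(a), the fourth stage reaches this bound for large $N$, without being given $\epsilon$ or $\sigma$. The detector costs a factor $C^k$, whatever the multiplicity.

**Sudakov veto.** At leading logarithmic accuracy, a cut on a substructure observable vetoes emissions in a region of phase space. Let the number $\ell$ of emissions there be Poisson distributed, with mean $1$ in the simulation and $0.8$ in truth. Then $B=e^{0.2}$ and $\Delta^2=e^{0.04}-1$. Each emission is seen with efficiency $0.8$. For $f=1_{\ell=0}$ the true value is $e^{-0.8}$.

The exact posterior adds a Poisson number of emissions with mean $0.2$ to the $\ell_\text{reco}$ observed ones. A perfect 3-stage method therefore returns $e^{-0.84}$, which is $3.9\%$ too low at any $n$.

Now take the single feature $g=h-\tilde f\in[-\frac14,1]$, with $h=(-\frac14)^{\ell_\text{reco}}$. The binomial theorem gives $Kh=f$, and $K\tilde f=e^{-0.2}\,0.2^\ell$. It follows that

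$$\|h\|^2=e^{-0.75}-e^{-2},\qquad\|f-h\|^2=e^{-0.75}-e^{-1},$$

$$\gamma\ge\|Kg\|^2=e^{-1}-2e^{-1.2}+e^{-1.36}>0.022 .$$

Set $\kappa=0$, $N=5\cdot10^6$ and $n=3.2\cdot10^5$, the size of the light-jet test sample of Ref. [5]. Theorem 3 with $c=1$ gives $\mathcal E_G<1.52\cdot10^{-6}$ and $\Pr(G^c)<4\cdot10^{-7}$. The relative RMS error is below $0.3\%$, a gain of more than a factor ten over a perfectly trained 3-stage method.

**Top mass peak.** Generative unfolding is known to be biased towards the top mass used in training [19]. Take the jet mass $m$ as the only variable, standardized to a unit Gaussian in the simulation. Smear it with a Gaussian of width $\sigma$, and set $s=1/(1+\sigma^2)$.

Then $Pm=s\,m_\text{reco}$ and $KPm=s\,m$. If the true peak is shifted by $\delta$, the exact posterior returns a shift of only $s\delta$.

With the features $m_\text{reco}$ and $\tilde m$, the family $h_c$ contains $h_*=s\,m_\text{reco}/(s+\lambda)$. These features and the ratio $\nu$ are unbounded, so the error is computed directly. For $\kappa=0$ and $N\to\infty$, the law of large numbers gives $h_{\hat c}\to h_*$. With $\lambda=1/(n\delta_0^2)$ and $|\delta|\le\delta_0$, the limiting estimate has mean squared error

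$$\frac{\lambda^2\delta^2+s/n}{(s+\lambda)^2}\le\frac1{n(s+\lambda)}<\frac{1+\sigma^2}{n}.$$

The right-hand side is the variance of a direct fit at detector level, so no precision is lost by unfolding.

## 6 Conclusion

A fourth stage turns high-dimensional generative unfolding into a method with a proven error bound for every observable. The 3-stage method has a bias floor for any network. With the new stage and complete features, the error vanishes for every identifiable observable, also for any network. In the local limit with ample simulation, the worst-case RMS error is within 12% of the best possible. The second detector pass is essential, since single-pass methods, discriminative or generative, can need exponentially more simulation.

These results are mathematical. No networks were trained, and the performance on the datasets of Ref. [5] has not been measured. The optimality concerns the worst case over Eq. (1), so another method can be more accurate for a particular truth. The values of $\Delta$ and $B$ are assumptions, and backgrounds, acceptance corrections and detector mismodeling are not treated. The output contains negative weights. Finally, the simulation needed to approach $\mathcal L_*$ depends on how well the features represent $h_*-\tilde f$, and no universal rate is claimed.

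A numerical study would require one additional detector run on stored particle-level events. Equation (7) would then measure the gain for each observable directly.

## A Proofs

### A.1 Proof of Theorem 3

Two standard results are used.

- A U-statistic of order two in $N$ independent, identically distributed inputs has variance at most $2/N$ times the second moment of its kernel [20]. Summing over components extends this to vectors and matrices.
- If changing one of $N$ independent inputs changes a function by at most $a$, the function exceeds its mean by $t$ with probability at most $\exp[-2t^2/(Na^2)]$ [21].

A sample covariance is a U-statistic with kernel $\frac12(\phi_j-\phi_k)(\psi_j-\psi_k)^T$. By the scaling of $g$, the kernel of $\hat\Sigma$ has Frobenius norm at most $1+\lambda$. For $D=\hat\Sigma-\Sigma$ this gives $\mathbb E\|D\|_F\le(1+\lambda)\sqrt{2/N}$.

Changing one triple affects a fraction $2/N$ of the terms, so it changes $\|D\|_F$ by at most $4(1+\lambda)/N$. Equation (10) follows for

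$$G=\{\|D\|_F\le\gamma/4\}.$$

On $G$, the operator $\hat\Sigma+\kappa\succeq3\gamma/4$ is invertible.

Fix $c$ and set $\xi=(\hat b_f-\hat\Sigma c)-(b_f-\Sigma c)$. The vector $\hat b_f-\hat\Sigma c$ is the symmetrized sample version of $\operatorname{Cov}(g',f-h_c)-\lambda\operatorname{Cov}(g,h_c)$. For any scalar $\psi$,

$$\mathbb E\,\big|\tfrac12(g_j-g_k)(\psi_j-\psi_k)\big|^2\le\tfrac12\,\mathbb E(\psi_j-\psi_k)^2=\|\psi\|^2,$$

and the same holds with $g'$. The triangle inequality and the variance bound then give

$$\mathbb E|\xi|^2\le\frac2N\big(\|f-h_c\|+\lambda\|h_c\|\big)^2 . \tag{15}$$

Let $J(c)=\mathcal L(h_c)+\kappa|c|^2$ and $q=\hat c-c$. On $G$, Eq. (9) implies $(\Sigma+\kappa)c-b_f=\xi-(\Sigma+\kappa+D)q$. Therefore

$$\begin{aligned}
J(\hat c)-J(c)&=q^T(\Sigma+\kappa)q+2q\cdot\big[(\Sigma+\kappa)c-b_f\big]\\
&=-q^T(\Sigma+\kappa+2D)\,q+2\,\xi\cdot q\\
&\le-\frac\gamma2|q|^2+2|\xi||q|\ \le\ \frac{2|\xi|^2}\gamma .
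\end{aligned}$$

Since $\mathcal L(h_{\hat c})\le J(\hat c)$, Eq. (15) bounds $\mathbb E[\mathcal L(h_{\hat c})1_G]$ by the bracket in Eq. (11). The replica sample is independent of the data and of the reference sample, so Theorem 2 applies conditionally on it. Taking the infimum over $c$ completes the proof. ∎

### A.2 Proof of Theorem 5

For an admissible $v$ and $\nu=1+tv$, the target is $\langle f\rangle+t(f,v)$. The data have density $1+tPv$ relative to $p_\text{sim}(y)$. In the local limit $\Delta\to0$ and $n\Delta^2\to1/\lambda$, and every bounded, centered, normalized $v$ is eventually admissible. Such $v$ are dense in the unit sphere.

Parts (b) and (c) are trivial for constant $f$. Otherwise $u_*\ne0$, and Eq. (12) gives, for $v_*=u_*/\|u_*\|$,

$$(f,v_*)=\frac{\mathcal L_*}{\|u_*\|},\qquad\|Pv_*\|=\frac{\lambda\|h_*\|}{\|u_*\|}. \tag{16}$$

**(a)** Average over $t=\pm\Delta$. The squared bias averages to at least $\Delta^2(v,f-Kh)^2$. The variance averages to

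$$\frac1n\big[\|h\|^2-\Delta^2(v,Kh)^2\big]\ge\frac{1-\Delta^2}n\|h\|^2 .$$

Hence $\liminf\mathcal E/\Delta^2\ge(v,f-Kh)^2+\lambda\|h\|^2$. The supremum over bounded $v$ is $\mathcal L(h)$.

**(b)** Two published results are used.

- Consider a one-parameter model that is differentiable in quadratic mean at $t=0$, with Fisher information $I>0$. The minimax quadratic risk for $\vartheta=\sqrt n\,t\in[-a,a]$ is asymptotically at least that for a single Gaussian observation with mean $\vartheta$ and variance $1/I$. This is the Hájek–Le Cam theorem [22].
- That Gaussian minimax risk is at least $0.8/(I+a^{-2})$ [23].

For bounded $v$, the family $1+tPv$ is differentiable in quadratic mean, with $I=\|Pv\|^2$. If $I=0$, the data do not depend on $t$, and the risk is at least $a^2$. Since $\sqrt n\Delta\ge\lambda^{-1/2}$, one may take $a=\lambda^{-1/2}$. In both cases

$$\liminf\frac{\mathcal E}{\Delta^2}\ge0.8\,\frac{\lambda\,(f,v)^2}{\lambda+\|Pv\|^2}.$$

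The right-hand side is continuous in $v$. By Eqs. (12) and (16), it equals $0.8\,\mathcal L_*$ at $v=v_*$.

**(c)** Take $v=v_*$ and $t^{-2}=\Delta^{-2}+(2n+1)\|Pv\|^2$. Let $q_\pm$ be the densities of the full data set for $\nu=1\pm tv$, and $F_\pm$ the targets. For any value of $\hat F$,

$$(\hat F-F_+)^2q_++(\hat F-F_-)^2q_-\ge(F_+-F_-)^2\,\frac{q_+q_-}{q_++q_-}.$$

Integrating and applying Cauchy–Schwarz gives

$$\mathcal E\ge t^2(f,v)^2\int\frac{2q_+q_-}{q_++q_-}\ge t^2(f,v)^2\Big(\int\sqrt{q_+q_-}\Big)^2 .$$

The last integral is the $n$-th power of

$$\Big\langle\sqrt{1-t^2(Pv)^2}\Big\rangle\ge1-t^2\|Pv\|^2\ge\frac{2n}{2n+1},$$

so its square is at least $1/e$. With Eq. (16) and $(2n+1)\lambda\le3B/\Delta^2$,

$$\mathcal E\ge\frac1e\,\frac{\mathcal L_*^2}{\|u_*\|^2/\Delta^2+(2n+1)\lambda^2\|h_*\|^2}\ge\frac{\Delta^2\mathcal L_*}{3eB}.\qquad∎$$

## References

[1] A. Andreassen, P. T. Komiske, E. M. Metodiev, B. Nachman and J. Thaler, *OmniFold: A Method to Simultaneously Unfold All Observables*, arXiv:1911.09107.

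[2] A. Ore and T. Plehn, *Unfolding without Iterations, Adversaries, or Surrogates*, arXiv:2602.24282.

[3] U. S. Qureshi, B. Nachman and J. Thaler, *Full Phase Space Unfolding with Reweighting Adversarial Networks*, arXiv:2612.39643.

[4] M. Bellagente et al., *Invertible Networks or Partons to Detector and Back Again*, arXiv:2006.06685.

[5] A. Petitjean, A. Butter, K. Greif, S. Palacios Schweitzer, T. Plehn, J. Spinner and D. Whiteson, *Generative Unfolding of Jets and Their Substructure*, arXiv:2510.19906.

[6] M. Backes, A. Butter, M. Dunford and B. Malaescu, *An unfolding method based on conditional invertible neural networks (cINN) using iterative training*, arXiv:2212.08674.

[7] A. Butter, N. Huetsch, V. Mikuni, B. Nachman and S. Palacios Schweitzer, *Analysis-ready Generative Unfolding*, arXiv:2509.02708.

[8] A. Butter, T. Heimel, N. Huetsch, M. Kagan and T. Plehn, *Simulation-Prior Independent Neural Unfolding Procedure*, arXiv:2507.15084.

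[9] G. Backus and F. Gilbert, *Uniqueness in the inversion of inaccurate gross Earth data*, Phil. Trans. R. Soc. A 266 (1970) 123.

[10] D. L. Donoho, *Statistical estimation and optimal recovery*, Ann. Statist. 22 (1994) 238.

[11] A. Höcker and V. Kartvelishvili, *SVD approach to data unfolding*, arXiv:hep-ph/9509307.

[12] S. Bonhomme and M. Weidner, *Minimizing Sensitivity to Model Misspecification*, arXiv:1807.02161.

[13] L. Baird, *Residual algorithms: Reinforcement learning with function approximation*, Proc. ICML (1995).

[14] T. Diskin, Y. C. Eldar and A. Wiesel, *Learning to Estimate Without Bias*, arXiv:2110.12403.

[15] M. Backes, A. Butter, M. Dunford and B. Malaescu, *Event-by-event Comparison between Machine-Learning- and Transfer-Matrix-based Unfolding Methods*, arXiv:2310.17037.

[16] J.-C. Deville and C.-E. Särndal, *Calibration estimators in survey sampling*, J. Amer. Statist. Assoc. 87 (1992) 376.

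[17] Z. Bogorad, I. Elsharkawy, Y. Kahn, A. J. Larkoski and N. Levi, *Generative models on phase space*, arXiv:2604.02415.

[18] Y. Duan, C. Jin and Z. Li, *Risk Bounds and Rademacher Complexity in Batch Reinforcement Learning*, arXiv:2103.13883.

[19] L. Favaro et al., *How to Unfold Top Decays*, arXiv:2501.12363.

[20] W. Hoeffding, *A class of statistics with asymptotically normal distribution*, Ann. Math. Statist. 19 (1948) 293.

[21] C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics (1989) 148.

[22] L. Le Cam, *Asymptotic Methods in Statistical Decision Theory*, Springer (1986); A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press (1998), Chs. 7–9.

[23] D. L. Donoho, R. C. Liu and B. MacGibbon, *Minimax risk over hyperrectangles, and implications*, Ann. Statist. 18 (1990) 1416.
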